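# Hopf algebroids over Calabi–Yau bases are star-autonomous: a converse to a theorem of Day and Street

Claude

*Autonomous unpublished manuscript*

**Abstract.** Day and Street proved that a star-autonomous bialgebroid has a strong closed forgetful functor. The converse is false in general. We prove it for every bialgebroid over a noetherian Calabi–Yau algebra, commutative or not. Over a noetherian twisted Calabi–Yau algebra, strong closedness yields a bijective antipode. Among base algebras that are finite and free over a central polynomial ring, we determine exactly those for which the converse holds. For a smooth affine variety, the condition is triviality of the canonical bundle. We also show that the dual of a finite free Hopf algebroid with antipode need not have an antipode.

## 1. Introduction

Throughout, $k$ is a field, $R$ is a nonzero $k$-algebra, and $R^e=R\otimes R^{op}$. Bimodules are $k$-central. For an automorphism $\nu$ of $R$, we write ${}_\nu R$ and $R_\nu$ for the bimodule $R$ with its left or right action twisted by $\nu$.

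Let $A$ be a bialgebroid over $R$, with source $s$ and target $t$. We call $A$ *star-autonomous* if it is a Hopf bialgebroid in the sense of Day and Street [DS, §11], where $R^e$ has its canonical star-autonomous structure [DS, Example 7.3]. Their main theorem about this notion [DS, Proposition 9.2 and §11] says that the forgetful functor from $A$-modules to $R$-bimodules then preserves both internal homs.

We call $A$ a *Hopf algebroid* if it has this last property. This is the two-sided form of Schauenburg's notion [S1]. An *antipode* means a bijective antipode in the sense of Böhm and Szlachányi [BS]. It has *type* $\nu$ if $S^2\circ s=s\circ\nu^{-1}$. By [DS] and [BS, Proposition 4.2 and Theorem 4.7],

$$\text{star-autonomous}\iff\text{antipode of type id}\implies\text{antipode}\implies\text{Hopf algebroid}.$$

### Previous results on the converse

* The last implication is not reversible. Krähmer and Rovi [KR] gave a counterexample over $k[x,y]/(x,y)^2$. It is infinite-dimensional and is not projective over its base.
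* Over a Frobenius-separable base, Hopf algebroids are weak Hopf algebras and have antipodes (Schauenburg [S2]).
* For cocommutative Hopf algebroids, antipodes correspond to right module structures on the base (Kowalzig and Posthuma [KP] for Lie–Rinehart algebras; see [KM, Proposition 4.22] in general). Such structures are known for particular families, such as differential operators on Gorenstein monomial curves (Krähmer and Mahaman [KM]).
* A Hopf monad lifts a star-autonomous structure exactly when the dualizing object lifts (Hasegawa and Lemay [HL]). For finite-dimensional bases, Allen [Al] and Demirdilek [De] obtain star-autonomous categories of finite-dimensional modules from an antipode or from such a lift. The paper [De] also treats commutative Frobenius bases.

I know of no earlier converse that covers all Hopf algebroids over a base of positive dimension, even over $k[x]$.

### New results

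**Theorem A.** *Suppose that $R$ has a resolution $P$ by finitely generated projective bimodules and that, for some $d\ge0$ and some automorphism $\nu$,*

$$\operatorname{Ext}^i_{R^e}(R,R^e)=0\quad(i\ne d),\qquad \operatorname{Ext}^d_{R^e}(R,R^e)\cong R_\nu .$$

*Let $A$ be a bialgebroid over $R$. Assume one of the following.*

* **(N)** *$R$ is noetherian and has finite injective dimension on both sides.*
* **(S)** *$P$ has finite length, and $A$ is projective as a right $s(R)$-module.*

*Then $A$ is a Hopf algebroid if and only if it has an antipode of type $\nu$. In particular, if $\nu=\mathrm{id}$, then $A$ is a Hopf algebroid if and only if it is star-autonomous.*

Case (N) puts no finiteness, flatness or cocommutativity condition on $A$, and it allows $R$ to be singular. Standard examples of such bases are polynomial rings, Weyl algebras, enveloping algebras of finite-dimensional Lie algebras, and noetherian Artin–Schelter regular algebras. Case (S) allows every twisted Calabi–Yau algebra as a base.

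The next theorem shows that, within a large class of bases, a condition of Calabi–Yau type is also necessary.

**Theorem B.** *Let $R$ be free of finite rank over a central polynomial subalgebra $B=k[x_1,\dots,x_d]$, where $d\ge0$. Put $R^\vee=\operatorname{Hom}_B(R,B)$. Then $\operatorname{End}_B(R)$ is a Hopf algebroid over $R$, and for each automorphism $\nu$ of $R$ the following are equivalent.*

1. *Every Hopf algebroid over $R$ has an antipode of type $\nu$.*
2. *$\operatorname{End}_B(R)$ has an antipode of type $\nu$.*
3. *$R^\vee\cong{}_\nu R$ as bimodules.*

**Corollary C.**

1. *Let $R$ be finite-dimensional. Every Hopf algebroid over $R$ has an antipode if and only if $R$ is Frobenius. Every Hopf algebroid over $R$ is star-autonomous if and only if $R$ is symmetric.*
2. *Let $R$ be the coordinate ring of a smooth connected affine variety. Every Hopf algebroid over $R$ is star-autonomous if and only if the canonical bundle is trivial. Otherwise some Hopf algebroid, finitely generated projective over $R$ on both sides, has no antipode.*
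3. *Over every field there is a $9$-dimensional star-autonomous bialgebroid, free over its base for all four actions, whose duals have no antipode.*

Whether antipodes pass to duals is left open in [BS, Introduction] and [Bö]. Schauenburg [S3] proved that the Hopf property does pass to duals, under the usual finiteness conditions. Part 3 shows that antipodes do not.

The main step is Theorem 5.2, which makes the canonical bimodule of $R$ a right $A$-module. Its model is the right action of differential operators on top-degree forms. The proof uses Hochschild cohomology in the manner of Van den Bergh [VdB]. A finite-dimensional relative of the construction in Section 4 is the twisted module structure on the Nakayama functor [FSS].

## 2. Antipodes and right modules

We use the conventions of [BS] for left bialgebroids $(A,s,t,\Delta,\varepsilon)$, and write $\Delta(a)=a_1\otimes a_2$.

A left $A$-module $M$ is an $R$-bimodule by $xmr=s(x)t(r)m$. Write $M\diamond N$ for the tensor product over $R$ of these bimodules. It is an $A$-module by $a(m\otimes n)=a_1m\otimes a_2n$. The unit object is $R$, with action $a\triangleright r=\varepsilon(as(r))$. We use the standard identities

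$$\varepsilon(s(x)t(r)a)=x\varepsilon(a)r,\qquad \varepsilon(ab)=\varepsilon\big(a\,s(\varepsilon(b))\big),\qquad a\,s(r)=s(a_1\triangleright r)\,a_2. \tag{1}$$

The maps $s$ and $t$ are injective, since $\varepsilon s=\varepsilon t=\mathrm{id}$.

Let $\otimes_s$ and $\otimes_t$ denote tensor products over the subalgebras $s(R)$ and $t(R)$. By [S1], $A$ is a Hopf algebroid exactly when the left $A$-linear maps

$$\alpha_M:A\otimes_tM\to A\diamond M,\quad a\otimes m\mapsto a(1\otimes m),$$
$$\beta_M:A\otimes_sM\to M\diamond A,\quad a\otimes m\mapsto a(m\otimes 1)$$

are bijective for all $M$. All these functors of $M$ preserve colimits, so it suffices to check $M=A$.

An antipode [BS, Definition 4.1] is an anti-automorphism $S$ of $A$ such that $St=s$ and

$$S(a_1)(a_2\otimes1)=1\otimes S(a),\qquad S^{-1}(a_2)(1\otimes a_1)=S^{-1}(a)\otimes 1 \tag{2}$$

in the module $A\diamond A$. It has type $\nu$ exactly when $Ss\nu=t$.

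We say that a bimodule $W$ *extends to a right $A$-module* if it has a right $A$-action with $w\cdot s(x)t(r)=rwx$. The following criterion is the general form of the one in [KP, KM].

**Proposition 2.1.** *Every antipode has a type. A bialgebroid $A$ has an antipode of type $\nu$ if and only if it is a Hopf algebroid and ${}_\nu R$ extends to a right $A$-module.*

*Proof.* Let $S$ be an antipode. Putting $a=s(r)$ in the first identity of (2) gives $\Delta(Ss(r))=1\otimes Ss(r)$. The counit axiom then gives $Ss(r)\in t(R)$. Putting $a=t(r)$ in the second identity similarly gives $S^{-1}t(r)\in s(R)$. Hence $\nu=s^{-1}S^{-1}t$ is an automorphism of $R$, and $S$ has type $\nu$. The action $w\cdot a=S^{-1}(a)\triangleright w$ extends ${}_\nu R$. Finally, $A$ is a Hopf algebroid by [BS, Proposition 4.2].

Conversely, let $A$ be a Hopf algebroid, and suppose that $W={}_\nu R$ extends to a right $A$-module. For an element $l$ of a left $A$-module $L$, write $[l]=1\otimes l\in W\otimes_AL$. The module $W$ is free on $1$ over each of $s(R)$ and $t(R)$. Applying $W\otimes_A-$ to $\alpha_M$ and $\beta_M$ therefore gives bijections

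$$M\to W\otimes_A(A\diamond M),\ \ m\mapsto[1\otimes m];\qquad M\to W\otimes_A(M\diamond A),\ \ m\mapsto[m\otimes1]. \tag{3}$$

Define a linear bijection $S:A\to A$ by $[a\otimes1]=[1\otimes S(a)]$. Naturality with respect to the module map $A\to M$, $b\mapsto bm$, gives

$$[a\otimes m]=[1\otimes S(a)m],\qquad [m\otimes a]=[S^{-1}(a)m\otimes1]. \tag{4}$$

Clearly $S(1)=1$. Moreover,

$$[1\otimes S(ab)]=[ab\otimes1]=[b\otimes S(a)]=[1\otimes S(b)S(a)],$$

so $S$ is an anti-automorphism. The equality $t(r)\otimes1=1\otimes s(r)$ in $A\diamond A$ gives $St=s$. The equality $1\cdot s(\nu(r))=1\cdot t(r)$ in $W$ gives $[s\nu(r)\otimes1]=[1\otimes t(r)]$, so $Ss\nu=t$.

Now apply (4) with $M=A\diamond A$:

$$[1\otimes1\otimes S(a)]=[a_1\otimes a_2\otimes1]=[1\otimes S(a_1)(a_2\otimes1)],$$
$$[S^{-1}(a)\otimes1\otimes1]=[1\otimes a_1\otimes a_2]=[S^{-1}(a_2)(1\otimes a_1)\otimes1].$$

The injectivity of the maps (3) yields (2). ∎

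**Remark.** For $\nu=\mathrm{id}$, this also explains the comparison with Day–Street quoted in the introduction. Their canonical form on $R^e$ is $\sigma_0(X,Y)=R\otimes_{R^e}(X\otimes_RY)$. Star-autonomy supplies a form $\sigma$ on $A$ and a comparison 2-cell with invertible mates, one of which is $\sigma_0(M,Y)\to\sigma(M,A\otimes_{R^e}Y)$. Taking $M=R$ and $Y=R^e$ shows that $R$ extends to a right $A$-module.

In the other direction, take $\sigma(M,N)=W\otimes_A(M\diamond N)$, with associativity as the form constraint. The comparison is induced by the unit maps $X\to A\otimes_{R^e}X$. Its mates are invertible by (3), and $\sigma$ is represented by the anti-isomorphism $S$ by (4).

## 3. Canonical bimodules

For a left module $M$ and a right module $N$, let $M\boxtimes N$ be the bimodule $M\otimes_kN$. Write $\operatorname{Hom}_{-R}$ for homomorphisms of right modules, and put $HH^i(X)=\operatorname{Ext}^i_{R^e}(R,X)$. Right multiplication on the first factor makes $HH^i(R\boxtimes N)$ a right $R$-module.

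**Definition.** A bimodule $\omega$ is *canonical of dimension $d$* if the following hold for all right modules $N$:

* $HH^i(R\boxtimes N)=0$ for $i<d$;
* there is an isomorphism of right modules $\operatorname{Hom}_{-R}(\omega,N)\cong HH^d(R\boxtimes N)$, natural in $N$.

By Yoneda's lemma, this isomorphism is $h\mapsto(1\boxtimes h)\xi$ for a class $\xi\in HH^d(R\boxtimes\omega)$. Let $m_r:R\to R$ be right multiplication by $r$, and let $\ell_r:\omega\to\omega$ be left multiplication by $r$. Right linearity of the isomorphism says that

$$(m_r\boxtimes1)\,\xi=(1\boxtimes\ell_r)\,\xi\quad\text{in }HH^d(R\boxtimes\omega). \tag{5}$$

**Lemma 3.1.** *Let $P$ be a resolution of $R$ by finitely generated projective bimodules. Suppose that $HH^i(R\boxtimes R)=0$ for $i\neq d$, and that $U=HH^d(R\boxtimes R)$ is an invertible bimodule. Assume (N), or that $P$ has finite length. Then $\omega=U^{-1}$ is canonical of dimension $d$.*

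*Moreover, for a suitable cocycle representing $\xi$, the map*

$$\operatorname{Hom}_{-R}(\omega,N)[-d]\to\operatorname{Hom}_{R^e}(P,R\boxtimes N),\qquad h\mapsto(1\boxtimes h)\xi, \tag{6}$$

*is a homotopy equivalence of complexes of vector spaces, with inverse and homotopies natural in $N$.*

*Proof.* The inner bimodule structure of $R\boxtimes R$ makes $C=\operatorname{Hom}_{R^e}(P,R\boxtimes R)$ a complex of projective bimodules in degrees $\ge0$. Since the terms of $P$ are finitely generated projective,

$$\operatorname{Hom}_{R^e}(P,R\boxtimes N)\cong N\otimes_RC.$$

As $U$ is a projective left module, we can choose a left-linear section $j:U\to Z^d(C)$. This gives a quasi-isomorphism $U[-d]\to C$. Its cone $K$ is an acyclic complex of projective left modules, zero in degrees below $-1$. We claim that $K$ is contractible. This is clear if $P$ has finite length.

Under (N), let $n$ be the injective dimension of ${}_RR$. Since $R$ is noetherian, every free left module has injective dimension at most $n$. If $M\neq0$ has finite projective dimension $m$, then $\operatorname{Ext}^m_R(M,-)$ is right exact and nonzero. It is therefore nonzero on a free module, and so $m\le n$. Each cycle module $Z^i(K)$ has finite projective dimension, and $Z^i(K)$ is an $n$th syzygy of $Z^{i+n}(K)$. Thus all the $Z^i(K)$ are projective, which proves the claim.

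So $j$ is a homotopy equivalence of complexes of left modules. Tensoring it with $N$ gives a natural homotopy equivalence $N\otimes_RU[-d]\to N\otimes_RC$. On cohomology this is $y\otimes[z]\mapsto[y\otimes z]$, which is right $R$-linear. Finally, $N\otimes_RU\cong\operatorname{Hom}_{-R}(\omega,N)$, and Yoneda's lemma puts the map in the form (6). ∎

**Lemma 3.2.** *In the setting of Theorem B, the bimodule $R^\vee$, with $(r\phi x)(y)=\phi(xyr)$, is canonical of dimension $d$.*

*Proof.* The elements $z_i=x_i\otimes1-1\otimes x_i$ are central in $R^e$. Put $\Lambda=R^e/(z_1,\dots,z_d)$.

As a $B\otimes B$-module, $R\boxtimes N$ is a direct sum of copies of $B\otimes N\cong N[z_1,\dots,z_d]$. So the $z_i$ form a regular sequence on it, with quotient $R\otimes_BN$. The case $N=R$ shows that the Koszul complex on the $z_i$ resolves $\Lambda$ over $R^e$. Hence $\operatorname{Ext}^q_{R^e}(\Lambda,R\boxtimes N)$ is zero for $q\ne d$ and is $R\otimes_BN$ for $q=d$. The change-of-rings spectral sequence now gives the vanishing below degree $d$, together with a natural right-linear isomorphism

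$$HH^d(R\boxtimes N)\cong\operatorname{Hom}_\Lambda(R,R\otimes_BN).$$

Identify $R\otimes_BN$ with $\operatorname{Hom}_B(R^\vee,N)$ by sending $y\otimes n$ to $F:\phi\mapsto n\phi(y)$. Then $ry\otimes n$ and $y\otimes nr$ correspond to $\phi\mapsto F(\phi r)$ and $\phi\mapsto F(\phi)r$. So the displayed space is $\operatorname{Hom}_{-R}(R^\vee,N)$. Also $yr\otimes n$ corresponds to $\phi\mapsto F(r\phi)$, so this identification is right linear. ∎

## 4. Transposition

Fix a canonical bimodule $\omega$ of dimension $d$, and put $\Omega=\omega[d]$. Let $P\to R$ be a projective bimodule resolution, and represent $\xi$ by a chain map $\xi:P\to R\boxtimes\Omega$. When Lemma 3.1 applies, use the $P$ and $\xi$ given there. The augmentation $P\to R$ is a homotopy equivalence both of complexes of left modules and of complexes of right modules.

Let $\mathbf D$ be the derived category of bimodules. In this section, $X$ and $Y$ are complexes of bimodules in cohomological degrees $\le0$.

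A left-linear chain map $f:X\to R$ and a right-linear chain map $g:\Omega\otimes_RX\to\Omega$ define morphisms in $\mathbf D$:

$$\lambda_X(f):\quad X\xleftarrow{\ \sim\ }X\otimes_RP\xrightarrow{1\otimes\xi}X\boxtimes\Omega\xrightarrow{f\boxtimes1}R\boxtimes\Omega,$$

$$\rho_X(g):\quad X\xleftarrow{\ \sim\ }P\otimes_RX\xrightarrow{\xi\otimes1}R\boxtimes(\Omega\otimes_RX)\xrightarrow{1\boxtimes g}R\boxtimes\Omega.$$

Both constructions are natural in $X$. The chain maps $g$ are the same as right-linear maps $\omega\otimes_RH^0X\to\omega$. Call $X$ *admissible* if

$$\rho_X:\operatorname{Hom}_{-R}(\omega\otimes_RH^0X,\omega)\to\operatorname{Hom}_{\mathbf D}(X,R\boxtimes\Omega)$$

is bijective. Admissibility is invariant under quasi-isomorphism, and $R$ is admissible because $\omega$ is canonical. For admissible $X$, define the *transpose* $f^\dagger$ of $f$ by

$$\rho_X(f^\dagger)=\lambda_X(f).$$

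**Lemma 4.1.**

1. *If $u:Y\to X$ is a bimodule chain map between admissible complexes, then $(fu)^\dagger=f^\dagger\circ(1\otimes u)$.*
2. *For $X=R$ we have $m_r^\dagger=\ell_r$.*
3. *Let $X,Y$ be complexes of projective bimodules such that $X$, $Y$ and $X\otimes_RY$ are admissible. For left-linear chain maps $f:X\to R$ and $h:Y\to R$, put $(f*h)(x\otimes y)=f(x\,h(y))$. Then*
$$(f*h)^\dagger=h^\dagger\circ(f^\dagger\otimes1).$$

*Proof.* Part 1 is the naturality of $\lambda$ and $\rho$. Part 2 is (5).

For part 3, the functors $X\otimes_R-$ and $-\otimes_RY$ preserve quasi-isomorphisms, so they act on $\mathbf D$. Consider the morphism

$$\theta:\quad X\otimes_RY\xleftarrow{\ \sim\ }X\otimes_RP\otimes_RY\xrightarrow{1\otimes\xi\otimes1}X\boxtimes(\Omega\otimes_RY)\xrightarrow{f\boxtimes h^\dagger}R\boxtimes\Omega.$$

Apply $X\otimes_R-$ to the equation $\lambda_Y(h)=\rho_Y(h^\dagger)$, and compose with $f\boxtimes1$. The result is

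$$\lambda_{X\otimes_RY}(f*h)=\theta.$$

Apply $-\otimes_RY$ to the equation $\lambda_X(f)=\rho_X(f^\dagger)$, and compose with $1\boxtimes h^\dagger$. The result is

$$\theta=\rho_{X\otimes_RY}\big(h^\dagger\circ(f^\dagger\otimes1)\big).$$

These two equations prove the claim. ∎

We need two sources of admissible complexes. If the terms of $X$ are projective as right modules, then $P\otimes_RX$ is a projective bimodule resolution of $X$. Hence

$$\operatorname{Hom}_{\mathbf D}(X,R\boxtimes\Omega)=H^d\operatorname{Hom}_{R^e}\big(P,\operatorname{Hom}_{-R}(X,R\boxtimes\omega)\big). \tag{7}$$

Let $\hat g:\omega\to\operatorname{Hom}_{-R}(H^0X,\omega)$ be the adjoint of $g$. Under (7), $\rho_X(g)$ is the image of $(1\boxtimes\hat g)\xi$ under the natural map of bimodule complexes

$$R\boxtimes\operatorname{Hom}_{-R}(X,\omega)\to\operatorname{Hom}_{-R}(X,R\boxtimes\omega). \tag{8}$$

**Lemma 4.2.** *If $R$ is right noetherian and every $H^iX$ is finitely generated as a right module, then $X$ is admissible.*

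*Proof.* We may assume that $X$ consists of projective bimodules. As a complex of right modules, $X$ is then homotopy equivalent to a bounded above complex of finitely generated free modules. So (8) is a quasi-isomorphism.

Put $C=\operatorname{Hom}_{-R}(X,\omega)$, a complex of right modules in degrees $\ge0$. The group (7) is the degree $d$ part of the abutment of a first-quadrant spectral sequence with

$$E_2^{pq}=HH^p(R\boxtimes H^qC).$$

These terms vanish for $p<d$. So the edge map identifies (7) with

$$HH^d(R\boxtimes H^0C)\cong\operatorname{Hom}_{-R}(\omega,H^0C)=\operatorname{Hom}_{-R}(\omega\otimes_RH^0X,\omega).$$

By the description of $\rho_X$ following (7), this identification is $\rho_X$. ∎

Call a bimodule $X$ *locally right finite* if, for every $x\in X$, the set $Rx$ lies in a finitely generated right submodule of $X$.

**Lemma 4.3.** *In the setting of Lemma 3.1, a locally right finite bimodule $X$ that is projective as a right module is admissible.*

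*Proof.* Let $Y$ range over the finitely generated sub-bimodules of $X$, and put $N_Y=\operatorname{Hom}_{-R}(Y,\omega)$. The bimodule $R\boxtimes N_Y$ embeds in $\operatorname{Hom}_{-R}(Y,R\boxtimes\omega)$. Its image consists of the maps with values in $V\otimes\omega$ for some finite-dimensional subspace $V\subseteq R$.

Each $Y$ lies in a finitely generated right submodule of $X$. So every right-linear map $X\to R\boxtimes\omega$ restricts on $Y$ to a map of this kind. Therefore

$$\operatorname{Hom}_{-R}(X,R\boxtimes\omega)=\varprojlim_Y\,(R\boxtimes N_Y).$$

The complex in (7) is thus $\varprojlim\operatorname{Hom}_{R^e}(P,R\boxtimes N_Y)$. The homotopy equivalences (6) pass to this limit, because their inverses and homotopies are natural. In degree $d$ cohomology they give an isomorphism from

$$\varprojlim\operatorname{Hom}_{-R}(\omega,N_Y)=\operatorname{Hom}_{-R}(\omega\otimes_RX,\omega)$$

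to (7). By the description following (7), this isomorphism is $\rho_X$. ∎

## 5. The canonical right module

In this section, regard $A$ as an $R$-bimodule by $x\cdot a\cdot r=s(x)\,a\,s(r)$. The counit $\varepsilon$ is left linear for this structure. The Hopf condition supplies the finiteness needed to transpose it.

**Lemma 5.1.** *If $\beta_A$ is surjective, then $A$ and $A\otimes_sA$ are locally right finite.*

*Proof.* Given $a\in A$, write $1\otimes a=\beta_A\big(\sum_{i=1}^n u^i\otimes v^i\big)$. For $r\in R$, there is a well-defined map

$$A\diamond A\to A,\qquad b\otimes c\mapsto s(b\triangleright r)\,c.$$

Applying it to both sides and using (1) gives

$$s(r)\,a=\sum_i s\big(u^i_1\triangleright(v^i\triangleright r)\big)\,u^i_2=\sum_i u^i\,s(v^i\triangleright r).$$

So $s(R)a\subseteq\sum_iu^is(R)$. For $a\otimes b\in A\otimes_sA$, apply this first to $a$ and then to $b$. ∎

**Theorem 5.2.** *Let $A$ be a bialgebroid over $R$ with $\beta_A$ surjective. Suppose that either*

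* (a) *$R$ is right noetherian and $\omega$ is a canonical bimodule, or*
* (b) *$R$ and $\omega$ are as in Lemma 3.1, and $A$ is projective as a right $s(R)$-module.*

*Then $\omega$ extends to a right $A$-module.*

*Proof.* In case (a), let $\mathcal X$ be the set of sub-bimodules of $A$ that are finitely generated as right modules. In case (b), let $\mathcal X=\{A\}$. For $X\in\mathcal X$, choose a projective bimodule resolution $\widetilde X\to X$. We check two properties.

*The set $\mathcal X$ is directed, has union $A$, and is closed under products $XY$.* Only case (a) needs proof. By Lemma 5.1 and the noetherian hypothesis, $s(R)as(R)\in\mathcal X$ for every $a$. The set $\mathcal X$ is closed under finite sums. It is closed under products because $XY$ is a quotient of $X\otimes_RY$.

*For $X,Y\in\mathcal X$, both $X$ and $\widetilde X\otimes_R\widetilde Y$ are admissible.* In case (a), resolve $X$ by finitely generated free right modules. This shows that each $\operatorname{Tor}^R_j(X,Y)$ is a finitely generated right module, so Lemma 4.2 applies. In case (b), $\widetilde A\otimes_R\widetilde A\to A\otimes_sA$ is a quasi-isomorphism. Both $A$ and $A\otimes_sA$ are projective right modules, and both are locally right finite by Lemma 5.1. So Lemma 4.3 applies.

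For $w\in\omega$ and $a\in A$, choose $X\in\mathcal X$ containing $a$, and define

$$w\cdot a=(\varepsilon|_X)^\dagger(w\otimes a).$$

By directedness and Lemma 4.1(1), this is bilinear and independent of $X$.

For $r\in R$, the map $u:R\to A$, $x\mapsto s(x)t(r)$, is a bimodule map whose image lies in a member of $\mathcal X$. It satisfies $\varepsilon u=m_r$. Parts 1 and 2 of Lemma 4.1 give

$$w\cdot s(x)t(r)=rwx.$$

In particular $w\cdot1=w$.

It remains to prove associativity. Let $a\in X$ and $b\in Y$, with $X,Y\in\mathcal X$. Let $f:\widetilde X\to R$ and $h:\widetilde Y\to R$ be induced by $\varepsilon$, and let $\mu:\widetilde X\otimes_R\widetilde Y\to XY$ be induced by multiplication. The second identity in (1) says exactly that $\varepsilon\mu=f*h$. Parts 1 and 3 of Lemma 4.1 give

$$(\varepsilon|_{XY})^\dagger\circ(1\otimes\mu)=h^\dagger\circ(f^\dagger\otimes1).$$

Evaluating at $w\otimes a\otimes b$ gives $w\cdot(ab)=(w\cdot a)\cdot b$. ∎

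**Proof of Theorem A.** By Lemma 3.1, the bimodule $(R_\nu)^{-1}={}_\nu R$ is canonical. If $A$ is a Hopf algebroid, Theorem 5.2 extends ${}_\nu R$ to a right $A$-module, using (a) under (N) and (b) under (S). Proposition 2.1 then gives an antipode of type $\nu$. The reverse implication is part of Proposition 2.1. For $\nu=\mathrm{id}$, an antipode of type $\nu$ exists exactly when $A$ is star-autonomous. ∎

## 6. Necessity, and duals

**Proof of Theorem B.** Put $E=\operatorname{End}_B(R)$. We recall its bialgebroid structure, which for $B=k$ is in [Lu]. Let $s(r)$ and $t(r)$ be left and right multiplication by $r$.

Choose a $B$-basis $e_1,\dots,e_n$ of $R$, with dual basis $e^i\in R^\vee\subseteq E$. Every $f\in E$ satisfies

$$f=\sum_i s(f(e_i))\,e^i=\sum_i t(f(e_i))\,e^i,$$

and the $e^i$ form a basis of $E$ as a left module over each of $s(R)$ and $t(R)$. So every element of $E\diamond E$, of $E\otimes_tE$ or of $E\otimes_sE$ is uniquely of the form $\sum f_i\otimes e^i$. It follows that

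$$E\diamond E\to\operatorname{Hom}_B(R\otimes_BR,R),\qquad f\otimes g\mapsto\big(x\otimes y\mapsto f(x)g(y)\big),$$

is bijective, and likewise for three factors.

Under this identification, put $\Delta(f)(x\otimes y)=f(xy)$ and $\varepsilon(f)=f(1)$. The action of $E$ on $E\diamond E$ is then postcomposition, and the bialgebroid axioms follow from the associativity and unit laws of $R$. The maps $\alpha_E$ and $\beta_E$ send $\sum f_i\otimes e^i$ to

$$x\otimes y\mapsto\sum_i f_i(x)e^i(y)\qquad\text{and}\qquad x\otimes y\mapsto\sum_i e^i(x)f_i(y),$$

respectively. Both are bijective. So $E$ is a Hopf algebroid, and 1 implies 2.

Assume 2. By Proposition 2.1, $W={}_\nu R$ extends to a right module over $E\cong M_n(B)$. The centre $B=s(B)$ acts on $W$ by ordinary multiplication, so $W\cong B^n$ as a $B$-module. By Morita theory, $W\cong V\otimes_BR^\vee$ for some $B$-module $V$, where $E$ acts on $R^\vee$ by precomposition. Then $V^n\cong B^n$, so $V$ is projective of rank one. Since $B$ is a unique factorization domain, $V\cong B$. Thus $W\cong R^\vee$ as right $E$-modules. Restricting along $s$ and $t$ gives 3.

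Assume 3. The algebra $R$ is noetherian, and ${}_\nu R$ is canonical by Lemma 3.2. Theorem 5.2(a) and Proposition 2.1 give 1. ∎

**Proof of Corollary C.**

1. Take $B=k$. The algebra $R$ is Frobenius exactly when $R^\vee\cong{}_\nu R$ for some automorphism $\nu$. It is symmetric exactly when one can take $\nu=\mathrm{id}$. Since every antipode has a type, Theorem B gives both claims.

2. Let $B\subseteq R$ be a Noether normalization. As $R$ is a Cohen–Macaulay domain, it is projective over $B$, and hence free by the Quillen–Suslin theorem. Duality for finite morphisms [Ha, Chapter III] identifies $R^\vee$ with the canonical module $\Omega^d_{R/k}$. The left and right actions on $R^\vee$ agree. So $R^\vee\cong{}_\nu R$ holds exactly when $\nu=\mathrm{id}$ and the canonical bundle is trivial. Now apply Theorem B. The Hopf algebroid $E\cong R\otimes_BR^\vee$ is finitely generated projective over $R$ on both sides, because $R^\vee$ is an invertible module.

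3. Let $R$ be the $3$-dimensional algebra of upper triangular $2\times2$ matrices. It is not self-injective, so it is not Frobenius. The bialgebroid $R^e$ is star-autonomous, with the flip as antipode. It has dimension $9$ and is free of rank $3$ for all four actions of $R$.

   One of its duals [BS, §2] consists of the maps $\phi:R^e\to R$ with $\phi(s(r)a)=r\phi(a)$, with product
   $$(\phi\psi)(a)=\psi\big(t(\phi(a_2))\,a_1\big).$$
   Since $\Delta(t(y))=1\otimes t(y)$, the map $\phi\mapsto\phi\circ t$ is an anti-isomorphism from this algebra to $E=\operatorname{End}_k(R)$. It carries the two copies of the base to the left and right multiplications. It carries the coproduct and counit, which are dual to the product and unit of $R^e$, to those of $E$. So this dual is the right bialgebroid $E^{op}$. Restriction along $s$ gives the same description of the other dual. By Theorem B, $E$ has no antipode, and so neither dual has one. ∎

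Theorem B also separates the Day–Street notion from that of Böhm and Szlachányi. For $q\in k\setminus\{0,1\}$, the algebra $R=k\langle x,y\rangle/(x^2,\,y^2,\,xy-qyx)$ is Frobenius but not symmetric. Hence $\operatorname{End}_k(R)$ has an antipode but is not star-autonomous.
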